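\documentclass{amsart}
\usepackage{amssymb,amsmath,amsfonts}

\newtheorem{theorem}{Theorem}
\newtheorem{condition}{Condition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}
\title[Smooth densities for SDEs with jumps]{Smooth densities for stochastic
differential equations with jumps, without Norris's lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Cass's theorem that a jump diffusion, possibly of
infinite activity, has a $C^{\infty}$ density under a uniform H\"ormander
condition. In place of a Norris-type inequality we apply Dynkin's formula once,
to a function of the form $\lambda^{-1}\sin(\lambda F)$. The proof needs no
exponential martingale inequality and does not separate large jumps from small
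ones. It also dispenses with Cass's restriction linking the length of the
brackets to the intensity of the jumps.
\end{abstract}

\maketitle

\section{Introduction}

We are concerned with the law of the solution of
\begin{equation}
x_{t}=x+\int_{0}^{t}Z(x_{s-})ds+\int_{0}^{t}V(x_{s-})dW_{s}
+\int_{0}^{t}\int_{E}Y(x_{s-},y)(\mu-\nu)(dy,ds).  \label{SDE}
\end{equation}
Cass \cite{cass} proved that this law has a $C^{\infty}$ density for $t>0$ under
a uniform H\"ormander condition, provided that the small jumps accumulate slowly
enough in relation to the length of the brackets involved. Forster,
L\"utkebohmert and Teichmann \cite{flt} had treated jumps of finite activity. The
Malliavin calculus of \cite{bgj} and \cite{norris2} reduces such results to the
statement that the inverse of the reduced covariance matrix $C_{t}$ has moments
of all orders. We take this reduction as our starting point, as \cite{cass} does.
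The difficulty is then to prove that $\PP(u^{T}C_{t}u<\epsilon)=O(\epsilon^{p})$
for every $p$, uniformly over unit vectors $u$.

For diffusions the usual tool is Norris's lemma \cite{norris1}, of which Hairer
\cite{hairer} has given a streamlined proof. In \cite{cass} the lemma is extended
to semimartingales with small jumps, by means of seven exponential martingale
estimates, and is applied on a long interval free of large jumps. A second route
is the semimartingale estimate of Komatsu and Takeuchi \cite{kt1,kt2}, used in
\cite{takeuchi}. Its jump version was repaired and simplified by Zhang
\cite{zhang1} and developed in \cite{zhang2,hpz}. These works also obtain
smoothing from the jumps themselves, which we do not attempt. On both routes each
new bracket is obtained outside an event of probability $O(\epsilon^{p})$ for all
$p$, and this requirement accounts for much of the labour.

Our observation is that the brackets need only be controlled in expectation. We
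stop at the time $\tau$ when $u^{T}C_{t}u$ reaches $\epsilon$, and use Dynkin's
formula to show that $\EE[\tau]=O(\epsilon^{\gamma})$ for \emph{some}
$\gamma>0$. The bound is uniform in the starting point, so the Markov property on
$N$ consecutive intervals improves the exponent by a factor of order $N$.

Several ingredients have precedents. Applying It\^o's formula to a bounded
function of a magnified semimartingale is an idea of Komatsu and Takeuchi (see
\cite[Section 3]{hpz}), who go on to exponential estimates. The lift to the
cotangent bundle is classical, see \cite{bismut}. So is iteration by the Markov
property, which appears in this context in \cite{zhang2}. Our bookkeeping with
``small'' functions resembles Kohn's ideals of multipliers \cite{kohn} and the
almost implications of \cite{hairer}.

Section 2 fixes the hypotheses and recalls the two standard results that we use.
Section 3 contains the substitute for Norris's lemma, and Section 4 the bound on
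$\tau$. In Section 5 we prove the main theorem and check that it contains that
of \cite{cass}.

\section{Preliminaries}

In (\ref{SDE}) the process $x_{t}$ takes values in $\R^{e}$, and
$V=(V_{1},\dots,V_{d})$. With respect to a filtration $(\mathcal{F}_{t})$, $W$ is
a $d$-dimensional Brownian motion and $\mu$ is a Poisson random measure on
$E\times[0,\infty)$ with compensator $\nu(dy,dt)=G(dy)dt$, where $G$ is
$\sigma$-finite. We write $C_{b}^{\infty}$ for the smooth functions which are
bounded together with each of their derivatives, and $D_{1}Y$ for the derivative
of $Y$ in $x$. Matrices carry the operator norm. The following three conditions
are assumed throughout.

\begin{condition}
\label{c1} The vector fields $Z,V_{1},\dots,V_{d}$ are of class $C_{b}^{\infty}$.
\end{condition}

\begin{condition}
\label{c2} The function $Y$ is measurable, and smooth in $x$. There are
$\theta\in(0,1)$ and $\rho:E\to[0,\infty)$ such that
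$\int_{E}\rho^{q}\,dG<\infty$ for all $q\geq\theta$ and, for some constants
$c_{k}$,
\[
|D_{1}^{k}Y(x,y)|\leq c_{k}\,\rho(y)\qquad (x\in\R^{e},\ y\in E,\ k\geq0).
\]
\end{condition}

\begin{condition}
\label{c3} The matrices $I+D_{1}Y(x,y)$ have inverses bounded uniformly in $x$
and $y$.
\end{condition}

Since $\rho\in L^{1}(G)$, we can absorb the compensator into the drift. Put
\[
V_{0}=Z-\frac12\sum_{i=1}^{d}DV_{i}V_{i}-\int_{E}Y(\cdot,y)G(dy)\ \in
C_{b}^{\infty}.
\]
In Stratonovich form, (\ref{SDE}) reads
\begin{equation}
dx_{t}=V_{0}(x_{t})dt+\sum_{i=1}^{d}V_{i}(x_{t})\circ dW_{t}^{i}
+\int_{E}Y(x_{t-},y)\mu(dy,dt).  \label{strat}
\end{equation}
Let $J_{t\leftarrow0}$ be the Jacobian, that is, the solution of the linearised
equation started at $I$. The next two theorems are the standard background from
\cite{bgj,norris2}, quoted also in \cite[Section 2]{cass}. Neither involves a
bracket condition.

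\begin{theorem}
\label{jacob} Equation (\ref{SDE}) and its linearisation have unique solutions.
The matrix $J_{t\leftarrow0}$ is invertible, and its inverse $J_{0\leftarrow t}$
is the unique solution, started at $I$, of
\begin{equation}
\begin{split}
dJ_{0\leftarrow t}={}&-J_{0\leftarrow t}DV_{0}(x_{t})dt
-\sum_{i=1}^{d}J_{0\leftarrow t}DV_{i}(x_{t})\circ dW_{t}^{i}\\
&+\int_{E}J_{0\leftarrow t-}\big((I+D_{1}Y(x_{t-},y))^{-1}-I\big)\mu(dy,dt).
\end{split}
\label{inverse}
\end{equation}
For all $t,p\in(0,\infty)$,
\[
\sup_{x\in\R^{e}}\EE\Big[\sup_{s\leq t}
\big(|J_{s\leftarrow0}|^{p}+|J_{0\leftarrow s}|^{p}\big)\Big]<\infty.
\]
\end{theorem}

The moment bound is the usual consequence of the inequalities of Burkholder and
Gronwall. It is uniform in $x$ because the bounds on the coefficients are. The
reduced Malliavin covariance matrix is
\[
C_{t}=\sum_{i=1}^{d}\int_{0}^{t}J_{0\leftarrow s}V_{i}(x_{s})
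\big(J_{0\leftarrow s}V_{i}(x_{s})\big)^{T}ds.
\]
The Malliavin matrix of $x_{t}$ with respect to $W$ is
$J_{t\leftarrow0}C_{t}J_{t\leftarrow0}^{T}$, and integration by parts in $W$ gives
Malliavin's criterion.

\begin{theorem}
\label{criterion} Let $t>0$ and $x\in\R^{e}$. If $C_{t}$ is almost surely
invertible and $|C_{t}^{-1}|$ has moments of all orders, then the law of $x_{t}$
has a $C^{\infty}$ density.
\end{theorem}

\section{A substitute for Norris's lemma}

For a unit vector $u\in\R^{e}$, consider the row vector
$\xi_{t}=u^{T}J_{0\leftarrow t}$ and the Markov process $X_{t}=(x_{t},\xi_{t})$.
As $|J_{t\leftarrow0}|^{-1}\leq|\xi_{t}|\leq|J_{0\leftarrow t}|$, Theorem
\ref{jacob} gives
\begin{equation}
\sup_{x,\,|u|=1}\EE\Big[\sup_{s\leq1}|\xi_{s}|^{k}\Big]<\infty
\qquad\text{for every }k\in\mathbb{Z}.  \label{moments}
\end{equation}
For $0\leq i\leq d$, let $\hat V_{i}$ denote differentiation along the vector
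field $(V_{i}(x),-\xi DV_{i}(x))$ in the variables $(x,\xi)$. Let
\[
T_{y}(x,\xi)=\big(x+Y(x,y),\ \xi(I+D_{1}Y(x,y))^{-1}\big).
\]
By (\ref{strat}) and (\ref{inverse}), the generator of $X$ is $L+R$, where
\[
LF=\hat V_{0}F+\frac12\sum_{i=1}^{d}\hat V_{i}^{2}F,\qquad
RF=\int_{E}(F\circ T_{y}-F)\,G(dy).
\]

Let $\mathcal{P}$ be the algebra of real polynomials in $\xi$ whose coefficients
are $C_{b}^{\infty}$ functions of $x$. Each $\hat V_{i}$ maps $\mathcal{P}$ into
itself. If $(x',\xi')=T_{y}(x,\xi)$, then $|x'-x|\leq c\rho(y)$,
$|\xi'|\leq c|\xi|$ and $|\xi'-\xi|=|\xi'D_{1}Y(x,y)|\leq c\rho(y)|\xi|$. By the
mean value theorem, each $F\in\mathcal{P}$ therefore satisfies, for some $c$ and
$k\geq0$,
\begin{equation}
|F\circ T_{y}-F|\leq c\,\rho(y)(1+|\xi|)^{k}.  \label{jump}
\end{equation}

Suppose that we are given a stopping time $\tau\leq1$ for each starting point
$x$, unit vector $u$ and $\epsilon\in(0,1]$. Define the occupation measure
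$m=m_{x,u,\epsilon}$ by
\[
m(F)=\EE\int_{0}^{\tau}F(X_{s})\,ds.
\]
From now on $c$ denotes a constant which may change from line to line.
\emph{Constants and exponents may depend on the functions under discussion, but
never on $x$, $u$ or $\epsilon$.} We have $m(1)\leq1$, and (\ref{moments}) shows
that $m(|F|)\leq c$ for each $F\in\mathcal{P}$.

Call $F\in\mathcal{P}$ \emph{small} if $m(|F|)\leq c\epsilon^{a}$ for some $a>0$.
Sums of small functions are small, and the Cauchy--Schwarz inequality gives two
further rules.
\begin{enumerate}
\item[(A)] If $F$ is small and $H\in\mathcal{P}$, then $FH$ is small, because
$m(|FH|)^{2}\leq m(|F|)\,m(|F|H^{2})$.
\item[(B)] If $H\in\mathcal{P}$ and $m(H^{2})\leq c\epsilon^{a}$ for some $a>0$,
then $H$ is small, because $m(|H|)^{2}\leq m(H^{2})$.
\end{enumerate}

\begin{lemma}
\label{dynkin} If $F$ is small, then $|m(LF)|\leq c\epsilon^{b}$ for some $b>0$.
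\end{lemma}

\begin{proof}
Let $S=\lambda^{-1}\sin(\lambda F)$ with $\lambda\geq1$. The constants below do
not depend on $\lambda$. By the chain rule,
\[
LS=\cos(\lambda F)\,LF-\frac{\lambda}{2}\sin(\lambda F)
\sum_{i=1}^{d}(\hat V_{i}F)^{2}.
\]
Since $|1-\cos r|\leq|r|$ and $|\sin r|\leq|r|$, rule (A) gives, for some $a>0$,
\begin{equation}
m(|LS-LF|)\leq\lambda^{2}\,m\Big(|F\,LF|+\sum_{i=1}^{d}|F|(\hat V_{i}F)^{2}\Big)
\leq c\lambda^{2}\epsilon^{a}.  \label{e1}
\end{equation}
Next,
\[
|S\circ T_{y}-S|\leq\min\big(2/\lambda,\,|F\circ T_{y}-F|\big)
\leq(2/\lambda)^{1-\theta}|F\circ T_{y}-F|^{\theta}.
\]
By (\ref{jump}) and the integrability of $\rho^{\theta}$, it follows that
$|RS|\leq c\lambda^{\theta-1}(1+|\xi|)^{k}$, so
\begin{equation}
m(|RS|)\leq c\lambda^{\theta-1}.  \label{e2}
\end{equation}
Finally, $S(X_{t})-\int_{0}^{t}(LS+RS)(X_{s})ds$ is a local martingale by It\^o's
formula. Its supremum over $[0,1]$ in absolute value is integrable by
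(\ref{moments}). Optional stopping thus gives Dynkin's formula, and
\begin{equation}
|m(LS+RS)|=|\EE[S(X_{\tau})]-S(X_{0})|\leq2/\lambda.  \label{e3}
\end{equation}
Adding (\ref{e1}), (\ref{e2}) and (\ref{e3}), we get
$|m(LF)|\leq c(\lambda^{2}\epsilon^{a}+\lambda^{\theta-1})$. Now take
$\lambda=\epsilon^{-a/3}$.
\end{proof}

\begin{lemma}
\label{closure} If $F$ is small, then so are
$\hat V_{0}F,\hat V_{1}F,\dots,\hat V_{d}F$.
\end{lemma}

\begin{proof}
We use the product rule
\[
L(FH)=F\,LH+H\,LF+\sum_{i=1}^{d}(\hat V_{i}F)(\hat V_{i}H)
\]
twice. With $H=F$ it reads
\[
\sum_{i=1}^{d}(\hat V_{i}F)^{2}=L(F^{2})-2F\,LF.
\]
Both $F^{2}$ and $F\,LF$ are small by (A). Hence, by Lemma \ref{dynkin}, the
$m$-integral of the right side is at most $c\epsilon^{b}$ for some $b>0$. By (B),
$\hat V_{i}F$ is small for $1\leq i\leq d$. Applying this to $\hat V_{i}F$ in
place of $F$ shows that $\hat V_{i}^{2}F$ is small too.

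With $H=\hat V_{0}F$ the product rule reads
\[
H^{2}=L(FH)-F\,LH-\sum_{i=1}^{d}
\Big((\hat V_{i}F)(\hat V_{i}H)+\tfrac12H\,\hat V_{i}^{2}F\Big).
\]
By (A), $FH$ is small, and so is every term on the right after the first. Lemma
\ref{dynkin} and (B) show that $H$ is small.
\end{proof}

\section{Uniform H\"ormander condition}

Write $[U,K]=DK\,U-DU\,K$, and define finite families of $C_{b}^{\infty}$ vector
fields by
\[
\mathcal{L}_{0}=\{V_{1},\dots,V_{d}\},\qquad
\mathcal{L}_{j+1}=\mathcal{L}_{j}\cup
\{[V_{i},K]:K\in\mathcal{L}_{j},\ 0\leq i\leq d\}.
\]

\begin{condition}[UH]
\label{UH} For some integer $j_{0}$,
\[
\inf_{x\in\R^{e}}\ \inf_{|u|=1}\ \sum_{K\in\mathcal{L}_{j_{0}}}
\big(u^{T}K(x)\big)^{2}>0.
\]
\end{condition}

This is condition (UH) of \cite{cass}. There the compensator is left out of
$V_{0}$ and $\int_{E}[Y(\cdot,y),K]\,G(dy)$ is subtracted from the drift bracket,
which produces the same families $\mathcal{L}_{j}$.

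\begin{theorem}
\label{weak} Under Conditions \ref{c1}--\ref{UH} there are $\gamma>0$ and
$c<\infty$ such that
\[
\PP(u^{T}C_{h}u<\epsilon)\leq c\,\epsilon^{\gamma}/h
\]
for all starting points $x$, all unit vectors $u$ and all $h,\epsilon\in(0,1]$.
\end{theorem}

\begin{proof}
For a $C_{b}^{\infty}$ vector field $K$, let $F_{K}(x,\xi)=\xi K(x)$. Then
$F_{K}\in\mathcal{P}$ and
\begin{equation}
\hat V_{i}F_{K}=\xi\,DK\,V_{i}-\xi\,DV_{i}\,K=F_{[V_{i},K]}.  \label{bracket}
\end{equation}
We apply Section 3 with
\[
\tau=\min\big(1,\ \inf\{s\geq0:u^{T}C_{s}u\geq\epsilon\}\big).
\]
Since $C_{s}$ is continuous in $s$,
\[
\sum_{i=1}^{d}m(F_{V_{i}}^{2})=\EE[u^{T}C_{\tau}u]\leq\epsilon,
\]
so $F_{V_{1}},\dots,F_{V_{d}}$ are small by (B). By Lemma \ref{closure},
(\ref{bracket}) and induction, $F_{K}$ is small for every
$K\in\mathcal{L}_{j_{0}}$. Condition (UH) says that
$|\xi|^{2}\leq c\sum_{K\in\mathcal{L}_{j_{0}}}F_{K}^{2}$, so by (A) we have
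$m(|\xi|^{2})\leq c\epsilon^{2\gamma}$ for some $\gamma>0$. Using
(\ref{moments}) with $k=-2$, we obtain
\[
\EE[\tau]=m(1)\leq m(|\xi|^{2})^{1/2}\,m(|\xi|^{-2})^{1/2}\leq
c\epsilon^{\gamma}.
\]
If $u^{T}C_{h}u<\epsilon$ then $\tau\geq h$, and Markov's inequality finishes the
proof.
\end{proof}

\section{$C^{\infty}$ density under the H\"ormander condition}

\begin{theorem}
\label{main} Assume Conditions \ref{c1}--\ref{UH}. For every $x\in\R^{e}$ and
every $t_{0}>0$, the law of the solution $x_{t_{0}}$ of (\ref{SDE}) has a
$C^{\infty}$ density with respect to Lebesgue measure.
\end{theorem}

\begin{proof}
Let $t=\min(t_{0},1)$ and let $\Lambda$ be the least eigenvalue of $C_{t}$. Since
$C_{t_{0}}\geq C_{t}$, it is enough by Theorem \ref{criterion} to show that
$\PP(\Lambda<\epsilon)=O(\epsilon^{p})$ as $\epsilon\to0$, for every $p$.

Fix a unit vector $u$ and an integer $N\geq1$, and put $h=t/N$. For $0\leq k<N$
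let
\[
A_{k}=\Big\{\sum_{i=1}^{d}\int_{kh}^{(k+1)h}\big(\xi_{s}V_{i}(x_{s})\big)^{2}ds
<\epsilon\,|\xi_{kh}|^{2}\Big\}\in\mathcal{F}_{(k+1)h}.
\]
The equation for $\xi$ is linear. So, given $\mathcal{F}_{kh}$, the process
$(x_{kh+s},\xi_{kh+s}/|\xi_{kh}|)_{s\geq0}$ is a copy of $X$ whose second
component starts at a unit vector. Theorem \ref{weak} gives
$\PP(A_{k}\mid\mathcal{F}_{kh})\leq c\epsilon^{\gamma}/h$. If
$u^{T}C_{t}u<\epsilon^{2}$ and $\inf_{s\leq1}|\xi_{s}|^{2}\geq\epsilon$, then all
the events $A_{k}$ occur. Therefore
\[
\PP(u^{T}C_{t}u<\epsilon^{2})\leq(cN\epsilon^{\gamma}/t)^{N}
+\PP\Big(\sup_{s\leq1}|\xi_{s}|^{-2}>1/\epsilon\Big).
\]
As $N$ is arbitrary, this and (\ref{moments}) yield
\begin{equation}
\sup_{|u|=1}\PP(u^{T}C_{t}u<\epsilon)=O(\epsilon^{p})
\qquad\text{for every }p.  \label{strong}
\end{equation}

We finish with the usual covering argument \cite{norris1,hairer}. Take an
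$\epsilon^{2}$-net of the unit sphere with at most $c\epsilon^{-2e}$ points. If
$\Lambda<\epsilon$ and $|C_{t}|\leq1/\epsilon$, then some point $u$ of the net
satisfies $u^{T}C_{t}u<\epsilon+2\epsilon^{2}|C_{t}|\leq3\epsilon$. Hence
\[
\PP(\Lambda<\epsilon)\leq c\epsilon^{-2e}\sup_{|u|=1}\PP(u^{T}C_{t}u<3\epsilon)
+\PP(|C_{t}|>1/\epsilon).
\]
Both terms are $O(\epsilon^{p})$ for every $p$: the first by (\ref{strong}), and
the second because $|C_{t}|\leq c\sup_{s\leq1}|J_{0\leftarrow s}|^{2}$ has moments
of all orders.
\end{proof}

It remains to compare Condition \ref{c2} with the assumptions on the jumps made
in \cite{cass}.

\begin{corollary}
\label{cor} Let $E=\R^{n}$. Theorem \ref{main} remains true if Condition \ref{c2}
is replaced by the following assumptions, for some $\kappa\geq n$ and $\alpha>0$:
\begin{enumerate}
\item[(i)] $\int_{E}|y|^{\kappa-n+\beta}G(dy)<\infty$ for every $\beta>0$;
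\item[(ii)] $|D_{1}^{k}Y(x,y)|\leq c_{k}\,\rho_{2}(y)$ for all $k\geq0$, where
$\rho_{2}\in\bigcap_{2\leq q<\infty}L^{q}(G)$;
\item[(iii)] $|D_{1}^{k}Y(x,y)|\leq c_{k}\,\phi(y)$ for all $k\geq0$, where
$\phi\in L^{1}(G)$ and $\phi(y)=O(|y|^{\kappa-n+\alpha})$ as $y\to0$.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $\theta=(\kappa-n+\alpha/2)/(\kappa-n+\alpha)\in(0,1)$. On some punctured ball
$B=\{0<|y|\leq\delta\}$ we have $\phi(y)^{\theta}\leq c|y|^{\kappa-n+\alpha/2}$,
which is integrable by (i). The complement of $B$ has finite measure, by (i) and
because $\sigma$-finiteness gives $G(\{0\})<\infty$. There we use
$\phi^{\theta}\leq1+\phi$. Thus $\int_{E}\phi^{\theta}dG<\infty$. The function
$\rho=\min(\phi,\rho_{2})$ satisfies $\rho^{q}\leq\phi^{\theta}+\rho_{2}^{q+2}$
for $q\geq\theta$, so Condition \ref{c2} holds.
\end{proof}

\begin{remark}
Corollary \ref{cor} contains the main theorem of \cite{cass}. That theorem assumes
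Conditions \ref{c1}, \ref{c3} and \ref{UH} together with (i)--(iii). It also
assumes two bounds on the growth of $G$ near the origin, and the inequality
\begin{equation}
16^{1-j_{0}}>3(\kappa-n)\max\Big(\frac{8-r+v/2}{\kappa-n+\alpha},
\frac{1}{4\alpha}\Big),  \label{restriction}
\end{equation}
where $r,v>0$ and $18r+9v<8$. We have used none of these last three hypotheses.
\end{remark}

To see the effect of dropping (\ref{restriction}), take $n=1$,
$G(dy)=|y|^{-\kappa}1_{\{|y|\leq1\}}dy$ with $1\leq\kappa<2$, and
$Y(x,y)=\widetilde{Y}(x)\,y\,1_{\{|y|\leq1\}}$ with
$\widetilde{Y}\in C_{b}^{\infty}$ and $|D\widetilde{Y}|\leq1/2$. Here
$\alpha=2-\kappa$, and (\ref{restriction}) forces $\kappa<1+16^{1-j_{0}}/22$.
Condition \ref{c2} holds with any $\theta\in(\kappa-1,1)$, so under (UH) Theorem
\ref{main} covers the whole range $1\leq\kappa<2$, whatever the length of the
brackets.

\end{document}
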